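\documentclass[nofootinbib,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\def\d{{\rm d}}
\def\Dbar{\overline D{}^0}
\def\DDbar{D^0-\overline D{}^0}
\def\ms{\overline m_s}
\def\re{{\rm Re}\,}

\begin{document}

\title{\boldmath The Short Distance $\DDbar$ Mass Difference\\
at Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the ${\cal O}(\alpha_s)$ correction to the dimension-six $\DDbar$
mixing amplitude from its two-loop graphs, at the leading power $m_s^4$ of the
strange quark mass. The mass difference is obtained in closed form. Its
next-to-leading order (NLO) term was previously estimated from a dispersion
relation in the charm quark mass, and we show that this relation fails beyond
leading order (LO). Written with the running strange mass, the NLO term
contains no logarithm of $m_s$ and interferes constructively with the LO term,
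$x_{\rm NLO}\simeq 1.3\,x_{\rm LO}$. For the inputs of the earlier analysis,
the short distance value of $x_{\rm D}$ changes from $+6\cdot10^{-7}$ to
$-(3\to5)\cdot10^{-6}$. The absorptive part of our amplitude reproduces the
known NLO width difference.
\end{abstract}

\maketitle

\section{Introduction}

Charm mixing is now measured, with mass and width differences of a few parts
in a thousand of the $D^0$ width, but it has not been derived from the Standard
Model. The inclusive approach expands the mixing amplitude in local
operators~\cite{Georgi}. Its first term, of dimension six, is the short
distance contribution. This is the only term whose matrix elements are all
known from lattice QCD~\cite{FNAL}, and it is the reference against which the
higher terms are measured. In this paper we calculate its dispersive part at
NLO in QCD.

The LO amplitude is an old result~\cite{DK}. Golowich and Petrov~\cite{GP}
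obtained the NLO width difference from the corresponding $B$ meson
formulas~\cite{BBGLN,BBLN}. For the mass difference they integrated the width
difference over the charm mass, using a dispersion relation based on
Ref.~\cite{Falk}, and fitted an approximate formula to the outcome. They found
a strong cancellation between LO and NLO. Later work has refined the width
difference~\cite{BLRR,LPV}, carried its $B$ meson analogue one order
further~\cite{NNLO}, and estimated condensate contributions to the mass
difference~\cite{DMP}. To our knowledge, Ref.~\cite{GP} remains the only NLO
result for the mass difference, and the only NLO mixing graph whose dispersive
part has been evaluated directly is the dipenguin~\cite{Petrov}.

We use the $\Delta C=1$ hamiltonian in the Fierz ordering that closes the light
quarks $q,q'=d,s$ into a loop,
\begin{equation}
{\cal H}_w=\frac{G_F}{\sqrt2}\sum_{q,q'}V_{cq}^*V_{uq'}
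\Big[C_1(\bar u_ic_i)_{V-A}(\bar q_jq'_j)_{V-A}
+C_2(\bar u_ic_j)_{V-A}(\bar q_jq'_i)_{V-A}\Big].
\end{equation}
The observables are $x_{\rm D}=\Delta M_{\rm D}/\Gamma_{\rm D}$ and
$y_{\rm D}=\Delta\Gamma_{\rm D}/2\Gamma_{\rm D}$, with the sign conventions of
Ref.~\cite{GP}. As in that work we take $m_u=m_d=0$ and neglect
$V_{cb}^*V_{ub}$, so that $\xi_q=V_{cq}^*V_{uq}$ obeys $\xi_d=-\xi_s$.

Three further points define the calculation.
\begin{enumerate}
\item We match the full complex amplitude onto local operators. No dispersion
relation is assumed.

\item We keep the leading power of $z=\ms^2/m_c^2$, where $\ms=\ms(\mu)$ is the
$\overline{\rm MS}$ mass and $m_c$ is the pole mass. The Wilson coefficients
follow from the Taylor expansion of the integrands in $m_q$ and $m_{q'}$.
Chirality allows only even powers of each mass, and the flavor sum removes any
term that lacks one of them. The leading term is therefore the coefficient of
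$m_q^2m_{q'}^2$, multiplied by $\xi_s^2\ms^4$. A logarithm of $m_s$ at this
order would appear as an infrared divergence of the matching coefficient.

\item We renormalize in the NDR scheme of Ref.~\cite{BBGLN}, in which the
lattice matrix elements of Ref.~\cite{FNAL} are also given.
\end{enumerate}

\section{Analysis}

The $\Delta C=2$ operators are
\begin{equation}
Q=(\bar u_ic_i)_{V-A}(\bar u_jc_j)_{V-A},\qquad
Q_S=(\bar u_ic_i)_{S+P}(\bar u_jc_j)_{S+P},
\end{equation}
and the color-crossed partner $\widetilde Q_S$ of $Q_S$. Their $D^0$-to-$\Dbar$
matrix elements are written $\langle Q\rangle=\frac83f_D^2M_D^2B_{\rm D}$ and
$\langle Q_S\rangle=-\frac53f_D^2M_D^2\overline B{}_{\rm D}^{(S)}$, with
$\overline B{}_{\rm D}^{(S)}=B_{\rm D}^{(S)}M_D^2/m_c^2$. We abbreviate
\begin{equation}
a_s=\frac{\alpha_s(\mu)}{4\pi},\qquad L=\ln\frac{\mu^2}{m_c^2},\qquad
K_1=3C_1^2+2C_1C_2,\qquad K_2=C_2^2 .
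\end{equation}
At leading power in $1/m_c$, Eq.~(35) of Ref.~\cite{BBGLN} gives
\begin{equation}\label{R0}
\langle Q_S+\widetilde Q_S+\tfrac12Q\rangle
=a_s\big[(2L-\tfrac13)\langle Q\rangle+(8L+8)\langle Q_S\rangle\big].
\end{equation}
Two operators thus suffice, and we write
\begin{equation}\label{master}
x_{\rm D}-iy_{\rm D}=-\frac{G_F^2\,\xi_s^2\,\ms^4(\mu)}
{4\pi^2m_c^2M_D\Gamma_{\rm D}}
\Big[\big(G^{(0)}+a_sG^{(1)}\big)\langle Q\rangle
+\big(G_S^{(0)}+a_sG_S^{(1)}\big)\langle Q_S\rangle\Big].
\end{equation}
We first recover the LO coefficients in a notation suited to two loops. The NLO
coefficients are then derived, with the result given in
Eqs.~(\ref{G1}) and (\ref{GS1}).

\subsection{Leading Order (LO) Contributions}

On-shell charm momenta $p$ and $-p$ enter the weak vertices 1 and 2, and the
$u$ quarks carry no momentum. The legs at vertex $i$ are called $c_i$ and
$u_i$. The quark $q$ runs from 1 to 2, and $q'$ runs back. We use Euclidean
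momenta in units $p^2=1$, with $\int_k\equiv\int\d^4k/\pi^2$. Under the
continuation $p^2\to-m_c^2-i0$,
\begin{equation}
\ell\equiv\ln(\mu^2/p^2)\to L+i\pi ,
\end{equation}
and a charm propagator of momentum $t$ has the denominator $t^2-1+i0$.

The two $\bar u$ fields anticommute and have equal momenta. Hence only two
channels exist: spin singlet with color sextet ($\eta=+1$), and spin triplet
with color antitriplet ($\eta=-1$). Color exchange has eigenvalue $\eta$ and
spin exchange has eigenvalue $-\eta$. At tree level $\widetilde Q_S=\eta Q_S$
and $Q=-2(1+\eta)Q_S$. An amplitude equal to $R_\eta Q_S$ in channel $\eta$ is
therefore the operator
\begin{equation}\label{channels}
R_-\,Q_S+\tfrac14(R_--R_+)\,Q .
\end{equation}

We represent a vector by the quaternion $k=k_\mu e_\mu$, where
$e_\mu=(1,-i\vec\sigma)$. Its conjugate is $\bar k$, its real part is $k_0$,
and $k\cdot k'=\re(k\bar k')$. We choose $p=1$. A Dirac string between
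left-handed spinors becomes an alternating product $k\bar k'k''\cdots$, and
\begin{equation}\label{ids}
e_\alpha k\bar e_\alpha=4k_0,\qquad e_\alpha ke_\alpha=-2\bar k,\qquad
e_\alpha\otimes\bar e_\alpha=2P_{\rm spin},\qquad
e_\alpha\otimes e_\alpha=2(1-P_{\rm spin}).
\end{equation}
Apart from a factor $-m^2$, the ${\cal O}(m^2)$ part of a light quark line,
written in reversed order, is
\begin{equation}
\Delta(k)=\frac{k}{k^4},\qquad
\Delta_\alpha(k,k')=k\bar e_\alpha k'\,\frac{k^2+k'^2}{k^4k'^4}
+\frac{e_\alpha}{k^2k'^2}.
\end{equation}
The second form contains one gluon vertex, at which the momentum changes from
$k$ to $k'$. Let $U_i$ and $W_i$ be any factors on the legs $u_i$ and $c_i$. By
Eq.~(\ref{ids}) the light quark trace can be opened,
\begin{equation}\label{fierz}
(U_1e_\mu W_1)\otimes(U_2e_\nu W_2)\,
\re(e_\nu\bar\Delta_qe_\mu\bar\Delta_{q'})
=-2\eta\,(U_2\Delta_{q'}W_1)\otimes(U_1\Delta_qW_2).
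\end{equation}
After integration, a product $A\otimes B$ is invariant under spatial rotations.
Its singlet and triplet eigenvalues are then $S$ and $(S-2V)/3$, where
\begin{equation}\label{SV}
S=\re(A\bar B),\qquad V=-\re(AB).
\end{equation}
We define the weight $D_\eta$ of a graph as the integral of Eq.~(\ref{fierz})
divided by $-2$. Thus
\begin{equation}\label{weight}
D_+=S,\qquad D_-=(2V-S)/3 .
\end{equation}

One Feynman parameter gives
\begin{equation}\label{oneloop}
\int_k\frac{k_\mu(k-p)_\nu}{(k^2)^{2+\delta}(k-p)^4}
=\frac1{1-\delta}\left[\frac{\delta_{\mu\nu}}{2(1+\delta)}-p_\mu p_\nu\right],
\qquad D_\eta=\frac1{1+\eta\delta}.
\end{equation}
The LO graph is the case $\delta=0$. It is finite and has unit weight in both
channels, so the light loop is proportional to $p_\mu p_\nu/p^4$. The term
linear in $\delta$ shows that a factor $\ln k^2$ on either light line may be
replaced by $\eta$.

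In color space, vertex $i$ is $C_1+C_2P_i$, where $P_i$ exchanges the color of
heavy line $i$ with that of the loop. The trace over the loop gives
$K_1+\eta K_2$, which is the operator $K_1Q_S+K_2\widetilde Q_S$. Hence
\begin{equation}\label{G0}
G^{(0)}=-\tfrac12K_2,\qquad G_S^{(0)}=K_1-K_2 .
\end{equation}
With the prefactor of Eq.~(\ref{master}), this is the known
$x_{\rm LO}$~\cite{DK,GP}. All NLO graphs are normalized to it.

\subsection{Next-to-Leading Order (NLO) Contributions}

In Feynman gauge a gluon of momentum $l$ supplies $a_s\int_l1/l^2$. Emission
from $c_1$, which leaves it with momentum $t=p-l$, and emission from $u_1$ give
respectively
\begin{equation}
W_\alpha=\frac{\bar te_\alpha+\bar e_\alpha}{t^2-1+i0},\qquad
U_\alpha=\frac{e_\alpha\bar l}{l^2}.
\end{equation}
We label a graph by the two lines that the gluon joins. Graphs related by
$1\leftrightarrow2$ are equal. External wave function factors cancel in the
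matching.

\subsubsection{Renormalization and angular integration}

The LO loop is finite, so the only ultraviolet divergences are logarithmic
one-loop subdivergences. Once these are subtracted, the remaining integration
can be done in four dimensions. We cut off each vertex subgraph at loop
momentum $\mu$ and restore the omitted region in $d=4-2\epsilon$ dimensions.
With the $\overline{\rm MS}$ measure,
\begin{equation}
\int_{l^2>\mu^2}\frac{l_\alpha l_\beta}{l^6}
=\frac{\delta_{\alpha\beta}}4\Big(\frac1\epsilon+\frac32\Big).
\end{equation}
A Dirac factor $N_0+N_1\epsilon$ therefore leaves the constant
$\frac38N_0+\frac14N_1$. The projections in Eqs.~(13)--(15) of
Ref.~\cite{BBGLN} give the following factors, signs included:
\begin{equation}\label{tails}
\begin{array}{l|c|c}
\text{subgraph}&N_0+N_1\epsilon&\text{constant}\\ \hline
c_1q',\ u_1q&-(16-4\epsilon)&-5\\
c_1q,\ u_1q',\ qq'\ \text{(at each vertex)}&4-8\epsilon&-1/2\\
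c_1c_2,\ u_1u_2\ \text{in}\ \langle Q_S\rangle
&\ -(8-4\epsilon)-\eta(8-8\epsilon)\ &-2-\eta\\
c_1u_2\ \text{in}\ \langle Q_S\rangle&-\eta(8-8\epsilon)&-\eta
\end{array}
\end{equation}
The last two rows belong to the effective theory and are subtracted.

For loop momenta $r$ and $t$ we set $n=r-1$, $n'=r-t$, $l=1-t$, and
\begin{gather}
R=r^2,\quad \tau=t^2,\quad a=n^2,\quad b=n'^2,\quad\lambda=l^2,\nonumber\\
X=R-1,\quad Y=R-\tau,\quad w=\frac{a+b}{a^2b^2}.
\end{gather}
Squares of vectors always denote squared lengths. The angles are integrated by
the hyperspherical method~\cite{Gegenbauer}. With $M=\max(k^2,k'^2)$ and
$\rho=|k||k'|/M$,
\begin{equation}\label{gegen}
\frac1{(k-k')^2}=\frac1M\sum_{j\ge0}\rho^jC^1_j(\hat k\cdot\hat k'),\qquad
\frac1{(k-k')^4}=\sum_{j\ge0}
\frac{(j+1)\rho^jC^1_j(\hat k\cdot\hat k')}{M|k^2-k'^2|}.
\end{equation}
The average of $C^1_j(\hat k\cdot\hat r)C^1_{j'}(\hat r\cdot\hat k')$ over
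$\hat r$ is $\delta_{jj'}C^1_j(\hat k\cdot\hat k')/(j+1)$. Only two of the
averages we need involve infinite sums. If $\rho_1\le\rho_2\le\rho_3$ are the
numbers $1,R,\tau$ in increasing order, they are
\begin{equation}\label{triple}
\Big\langle\frac1{ab\lambda}\Big\rangle=\frac{\omega}{R\tau},\qquad
\Big\langle\frac w\lambda\Big\rangle
=\frac{1/|X|+1/|Y|}{\rho_2\rho_3(\rho_3-\rho_1)},\qquad
\omega\equiv-\ln\Big(1-\frac{\rho_1}{\rho_3}\Big).
\end{equation}

A graph with a charm propagator reduces in this way to one integral over a real
kernel ${\cal K}(\tau)$. For $0<v<1$ write ${\cal K}^<(v)={\cal K}(v)$ and
${\cal K}^>(v)={\cal K}(1/v)$. Then
\begin{equation}\label{radial}
\int_0^{\mu^2/p^2}\!\frac{{\cal K}(\tau)\,\d\tau}{\tau-1+i0}
={\cal K}^>(0)\,\ell-i\pi{\cal K}(1)+I_1+I_2,
\end{equation}
where terms that vanish for a large cutoff are dropped, and
\begin{equation}
I_1=\int_0^1\!\d v\,\frac{{\cal K}^>(v)-{\cal K}^>(0)}v,\qquad
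I_2=\int_0^1\!\d v\,\frac{{\cal K}^>(v)-{\cal K}^<(v)}{1-v}.
\end{equation}

\subsubsection{Gluon between external legs}

In the graph $c_1u_1$ the heavy current is contracted with $p_\mu$. By the Ward
identity it equals the scalar current of the effective theory times
$\overline m_c(\mu)$, in place of $m_c$. Since
$\overline m_c(\mu)/m_c=1-C_Fa_s(3L+4)$ with $C_F=4/3$, the two vertices
together contribute the weight $-6L-8$.

In the remaining graphs the light loop is $t_\mu t_\nu/t^4$. We subtract the
corresponding graph of the effective theory under the integral, which removes
the infrared divergence. With $E_\alpha(h)=he_\alpha+t\bar e_\alpha$, the
differences are
\begin{align}
c_1c_2:&\quad-\int_t\frac{E_\alpha(\tau)\otimes E_\alpha(\tau)/\tau^2
-E_\alpha(1)\otimes E_\alpha(1)}{\lambda(\tau-1+i0)^2},\nonumber\\
c_1u_2:&\quad-\int_t\frac{E_\alpha(\tau)\otimes e_\alpha\bar lt/\tau^2
-E_\alpha(1)\otimes e_\alpha\bar l}{\lambda^2(\tau-1+i0)},\\
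u_1u_2:&\quad-\int_t\frac{e_\alpha\bar lt\otimes e_\alpha\bar lt/\tau^2
-e_\alpha\bar l\otimes e_\alpha\bar l}{\lambda^3}.\nonumber
\end{align}
These have not been rearranged by Eq.~(\ref{fierz}), so their weights are their
eigenvalues. The third is
$2(1+\eta)\int_l(1-1/\tau)/\lambda^2=2(1+\eta)(\ell-1)$. The first two have the
kernels
\begin{equation}
({\cal K}^<,{\cal K}^>)=
\begin{cases}
(2+2v+2\eta,\ 2+2v+2\eta)&c_1c_2,\\
(4v-1,\ 2+4v-3v^2)&c_1u_2,\ \eta=+1,\\
(1,\ 3v^2-2)&c_1u_2,\ \eta=-1.
\end{cases}
\end{equation}
Equations (\ref{radial}) and (\ref{tails}) give the third and fourth rows of
Table~\ref{tab:graphs}.

\subsubsection{Gluon between a $u$ quark and the loop}

The gluon loop is a massless one-loop integral. It follows from
Eq.~(\ref{oneloop}) and
\begin{equation}
\int_l\frac{l_\mu}{l^4(l+k)^2}=-\frac{k_\mu}{k^2},\qquad
\int_l\frac{l_\mu(l+k)_\nu}{l^4(l+k)^2}
=\frac{\delta_{\mu\nu}}4\Big(\ell-\ln k^2+\frac12\Big)
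-\frac{k_\mu k_\nu}{2k^2}.
\end{equation}
The numerator of the LO integrand $n\otimes r/(a^2R^2)$ is replaced by
\begin{align}
u_1q:&\quad[-4(\ell-\ln R)-6]\;n\otimes r,\nonumber\\
u_1q':&\quad(\ell-\ln a+\tfrac52+3\eta)\;n\otimes r
-e_\alpha\otimes e_\alpha\bar nr .
\end{align}
Since $\int_r\bar nr/(a^2R^2)=1$, the last term has weight $-2(1+\eta)$. With
the constants of Eq.~(\ref{tails}),
\begin{equation}\label{Du}
D_\eta(u_1q)=-4\ell-11+4\eta,\qquad D_\eta(u_1q')=\ell .
\end{equation}

\subsubsection{Gluon between a charm quark and the loop}

These are the two-loop graphs with a massive propagator. They are the integrals
$\int_t\int_r[\lambda(\tau-1+i0)]^{-1}$ of
\begin{equation}
c_1q':\ \ \Delta_\alpha(n,n')(\bar te_\alpha+\bar e_\alpha)\otimes\Delta(r),
\qquad
c_1q:\ \ -\Delta(r)(\bar te_\alpha+\bar e_\alpha)\otimes\Delta_\alpha(n',n).
\end{equation}
The left factor for $c_1q'$ is $[4(n'\cdot t)n-2n\bar n']w+(4-2t)/(ab)$. Let
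$S$ and $V$ be the projections (\ref{SV}) of this graph, and let $\Sigma$ be
the sum of the $V$ projections of both graphs. In terms of invariants,
\begin{align}
R^2S={}&(XY+\lambda)w+\frac{c_S-\lambda}{ab}-\frac R{a^2}
+\frac{a-1-\lambda}{b^2}-\frac2b,\nonumber\\
R^2V={}&-R(XY+\lambda)w+\frac{c_V-(R+1)\lambda}{ab}+\frac{R^2}{a^2}
+\frac{R+Y(2R-a)}{b^2}\nonumber\\
&-\frac{2R+1}a+\frac{a+\lambda-3R-1}b+1,\label{invariants}\\
R^2\Sigma={}&R\big[\lambda(\lambda+X+Y-a-b)+(1-\tau)(a-b)\big]w
-\frac{4(\tau r_0-t_0\,r\cdot t)}{b^2}\nonumber\\
&+\frac{c_\Sigma+(1-\tau)(b-a)-\lambda(2R+1+\tau-a-b)}{ab},\nonumber
\end{align}
where
\begin{equation}
c_S=1-\tau,\qquad c_V=3R^2-(1+\tau)R-1,\qquad c_\Sigma=(1-\tau)^2 .
\end{equation}

Two symmetries shorten the work. First, the $S$ projection of $c_1q$ is minus
that of $c_1q'$ with $t\leftrightarrow p$. By scaling, its kernel is
$-{\cal K}_S(1/\tau)$. Second, the term containing $r_0$ in $\Sigma$ is odd in
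the part of $r$ transverse to $t$, and averages to zero. The rest of $\Sigma$
is symmetric under $t\leftrightarrow p$, so
${\cal K}_\Sigma^>(v)={\cal K}_\Sigma^<(v)/v$.

For $F=S,V,\Sigma$, Eqs.~(\ref{gegen}) and (\ref{triple}) give
\begin{equation}\label{Rint}
{\cal K}_F(\tau)=\tau\int_0^\infty\frac{\d R}R
\Big\langle\frac{R^2F}\lambda\Big\rangle,\qquad
\Big\langle\frac{R^2F}\lambda\Big\rangle=\frac{c_F\,\omega}{R\tau}+f_F,
\end{equation}
with the rational functions $f_F$ of Table~\ref{tab:f}.

\begin{table}[t]
\caption{\bf Rational Parts of the Angular Averages ($u=1/\tau$)}
\label{tab:f}
\footnotesize
\begin{tabular}{c||c|c|c}
\colrule
Region&$f_S$&$f_V$&$f_\Sigma$\\ \colrule
$R<\tau<1$&$1-u$&$u-(3+\frac{15}2u)R$
&$\frac{u(1-\tau)^2(2R-1)}{1-R}-6uR$\\
$\tau<R<1$&$1-\frac2R$&$-3R-2-\frac{2-\tau}{2R}$&$-2\tau-\frac1R$\\
$\tau<1<R$&$\frac{X^2}{R^2Y}-\frac1R-\frac2{R^2}$
&$-\frac{X^2}{RY}-2-\frac{2-\tau}{2R}-\frac1{R^2}$&$-\frac{(1-\tau)^2}{RY}$\\
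\colrule
$R<1<\tau$&$u-u^2-\frac{Ru^2(1-u)^2}{1-Ru}$
&$u^2-R(6u+3u^2+\frac32u^3)+\frac{Ru(1-u)^2}{1-Ru}$&\\
$1<R<\tau$&$(u-3)(u^2+\frac uR)$&$u-\frac{2u}R-R(3u^2+\frac32u^3)$
&by symmetry\\
$1<\tau<R$&$-\frac{2+u}{R^2}$&$-3u+\frac{2-u}{2R}-\frac1{R^2}$&\\ \colrule
\end{tabular}
\end{table}

Define $g=-\ln(1-v)$, $\Phi=2{\rm Li}_2(v)-g\ln v$ and $\chi=2-(1-v)g/v$. For
$\tau=v<1$ the logarithmic integrals are
\begin{equation}
\int\!\d R\,\frac\omega R=\Phi,\quad
\int\!\d R\Big[\frac\omega{R^2}-\frac{\theta(v-R)}R\Big]=\chi,\quad
\int\!\d R\Big[\omega-\frac{v\,\theta(R-1)}R\Big]=v\chi .
\end{equation}
Those for $\tau>1$ follow by rescaling $R\to\tau R$. The subtractions are
supplied by $f_F$, so Eq.~(\ref{Rint}) converges at both ends. We find
\begin{align}
{\cal K}_S^<&=\frac{(1-v)^3g}{v^2}-\frac1v+\frac32-2v-v\ln v,\nonumber\\
{\cal K}_S^>&=\frac{(1-v)^3g}v-5+5v-\frac32v^2+(3v-v^2)\ln v,\nonumber\\
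{\cal K}_V^<&=-(1+v)\Phi-2(1-v)g-2-\frac92v+2v\ln v,\\
{\cal K}_V^>&=-\frac{(1+v)\Phi+2(1-v)g}v-4-\frac52v-\ln v,\nonumber\\
{\cal K}_\Sigma^<&=2-11v+3v^2+2v^2\ln v-\frac{2(1-v)^3g}v .\nonumber
\end{align}
The last integration is done term by term, using $g=\sum_{j\ge1}v^j/j$ and
$\Phi=\sum_{j\ge1}v^j(2/j^2-\ln v/j)$. For example,
$\int_0^1\Phi\,\d v=\zeta_2$ and $\int_0^1\Phi\,\d v/v=3\zeta_3$, where
$\zeta_j=\zeta(j)$. The entries of Eq.~(\ref{radial}) are
\begin{equation}\label{charmresults}
\begin{array}{l|c|c|c|c}
&\ {\cal K}^>(0)\ &{\cal K}(1)&I_1&I_2\\ \hline
S(c_1q')&-4&-\frac32&\frac{19}4-3\zeta_2&-\frac{21}4\\
S(c_1q)&1&\frac32&\frac{17}4-3\zeta_2&-\frac{21}4\\
V(c_1q')&-8&\ -\frac{13}2-4\zeta_2\ &\ 3\zeta_2-3\zeta_3-\frac{15}2\
&\ -2-3\zeta_3\\
\Sigma&-6&-6&\frac{15}2-6\zeta_2&6\zeta_2-\frac{33}2
\end{array}
\end{equation}
Combining them with Eqs.~(\ref{weight}), (\ref{tails}) and (\ref{Du}) gives the
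fifth and sixth rows of Table~\ref{tab:graphs}.

\subsubsection{Gluon inside the loop}

Up to color, these graphs are quartic mass corrections to a two-point function
of light currents. Such corrections are known from $\tau$ decay~\cite{PP}. We
derive the two types of graph separately, because their color factors differ
here.

The renormalized inverse quark propagator is $ik\!\!\!/\,A+\overline mB$. To
the required order,
\begin{equation}
A=1+C_Fa_s\big(\ell-\ln k^2+1-2\overline m^2/k^2\big),\qquad
B=1+C_Fa_s\big(4\ell-4\ln k^2+6\big).
\end{equation}
Expanding $A/(k^2A^2+\overline m^2B^2)$ shows that $\Delta(k)$ is multiplied by
$1+C_Fa_s[5(\ell-\ln k^2)+7]$. The two self-energies thus have total weight
$10\ell+14-10\eta$.

The graph $qq'$ is
$\int_r\int_t\Delta_\alpha(t-1,r-1)\otimes\Delta_\alpha(r,t)/b$. Its two cross
terms are equal under $(r,t)\to(1-r,1-t)$. With $w_1=(R+\tau)/(R\tau)^2$ and
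$w_2=(a+\lambda)/(a\lambda)^2$, the projections of the numerator may therefore
be taken as
\begin{align}
S&=-4(n\cdot t)(l\cdot r)\,w_1w_2-\frac{4(r\cdot t)\,w_1}{a\lambda}
+\frac4{R\tau a\lambda},\nonumber\\
V&=2(Rn-ar)\cdot(\tau l+\lambda t)\,w_1w_2-\frac{8r_0t_0\,w_1}{a\lambda}
+\frac2{R\tau a\lambda}.
\end{align}
After the angular average each integral is $2\int_{R<\tau}\d R\,\d\tau\,H$,
where
\begin{align}
H_S&=\Big(\frac1R+\frac1\tau\Big)h_S
-\frac{(R-\tau)^2+2(R+\tau)}{R^2\tau^2}\,\omega,\nonumber\\
H_V&=\Big(\frac1R+\frac1\tau\Big)h_V
-\frac{(R+\tau)(R^2+\tau^2+R+\tau+2)-2R\tau}{R^2\tau^2}\,\omega .
\end{align}
Table~\ref{tab:h} lists $h_S$, $h_V$ and the integral over each region. The
totals are $2\ell-3+12\zeta_3$ for $S$ and $4\ell+2$ for $V$. Adding $-\frac12$
for each vertex gives
\begin{equation}
D_+(qq')=2\ell-4+12\zeta_3,\qquad D_-(qq')=2\ell+\tfrac43-4\zeta_3 .
\end{equation}

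\begin{table}[t]
\caption{\bf The Graph $qq'$}
\label{tab:h}
\footnotesize
\begin{tabular}{c||c|c|c}
\colrule
&$R<\tau<1$&$R<1<\tau$&$1<R<\tau$\\ \colrule
$h_S$&$R+\tau+\frac{2+R}\tau+\frac{1-\tau}{1-R}$
&$\frac1\tau+\frac{2-R}{\tau^2}$
&$\frac{R+\tau-2}{\tau^2(\tau-1)}+\frac2{R\tau}$\\
$\int H_S$&$2\zeta_3+\zeta_2-1$&$2\zeta_3-\frac94$
&$\ell+2\zeta_3-\zeta_2+\frac74$\\ \colrule
$h_V$&$1+2R+\tau+\frac{2+3R}\tau+\frac{R(1-\tau)}{1-R}$
&$1+\frac{1+2R}\tau+\frac2{\tau^2}$
&$\frac{R-1}{\tau^2(\tau-1)}+\frac1R+\frac{1+R}{\tau^2}+\frac2{R\tau}$\\
$\int H_V$&$\zeta_2+\frac74$&$\frac32\ell-\frac32$
&$\frac12\ell-\zeta_2+\frac34$\\ \colrule
\end{tabular}
\end{table}

\subsubsection{Dipenguin}

In the last graph each weak vertex closes on itself, and a gluon of momentum
$p$ joins the two loops~\cite{Petrov}. In the normalization of
Eq.~(\ref{fierz}), each loop is the vacuum polarization
$\frac13(\ell+{\rm const}-6m_q^2+\cdots)(\delta_{\mu\alpha}-p_\mu p_\alpha)$.
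The second closed loop brings a further factor $-2$ from its sign and trace,
which cancels the divisor in the definition of the weight. The coefficient of
$m_q^2m_{q'}^2$ is then $4(e_\mu\otimes e_\mu-1\otimes1)$, so that
$D_\eta=4+8\eta$. This term is real. The dipenguin therefore enters $x_{\rm D}$
at order $z^2$, although it enters $y_{\rm D}$ only at order $z^3$.

\subsubsection{Sum of the graphs}

\begin{table}[t]
\caption{\bf Color Factors and Weights of the NLO Graphs}
\label{tab:graphs}
\scriptsize
\begin{tabular}{l|c||c|c}
\colrule
Graphs&Color $\times$ multiplicity&$D_+$&$D_-$\\ \colrule
self-energies&$C_F(K_1+\eta K_2)$&$10L+4+10i\pi$&$10L+24+10i\pi$\\
$qq'+c_1u_1+c_2u_2$&$C_FK_1+\eta\kappa K_2$&$-4L-12+12\zeta_3+2i\pi$
&$-4L-\frac{20}3-4\zeta_3+2i\pi$\\
$c_1c_2+u_1u_2$&$\kappa(K_1+\eta K_2)$&$8L+4+2i\pi$&$4-2i\pi$\\
$c_1u_2$&$2(\kappa K_1+\eta C_FK_2)$&$2L+8-i\pi$&$-2L-4-3i\pi$\\
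$c_1q'+u_1q$&$2(K_3+\eta\kappa K_2)$
&$-8L-\frac{25}2-\frac{\pi^2}2-\frac{13}2i\pi$
&$-8L-\frac{157}6+\frac{\pi^2}2-4\zeta_3+i\pi(\frac{4\pi^2}9-\frac{25}6)$\\
$c_1q+u_1q'$&$2(K_3+\eta C_FK_2)$
&$2L-\frac32-\frac{\pi^2}2+\frac12i\pi$
&$2L+\frac16-\frac{\pi^2}6+4\zeta_3+i\pi(\frac{13}6-\frac{4\pi^2}9)$\\
dipenguin&$\kappa K_2$&$12$&$-4$\\ \colrule
\end{tabular}
\end{table}

The color factors follow by moving each generator on the loop through an
exchange operator, $P_iT^A_{\rm loop}=T_i^AP_i$. They involve
\begin{equation}
\kappa=T_1^AT_2^A=\tfrac12(\eta-\tfrac13),\qquad K_3=(C_F+\kappa)C_1C_2 ,
\end{equation}
and are listed with the weights in Table~\ref{tab:graphs}. Summing color factor
times weight gives
\begin{align}
R_+={}&K_1\big(12L-4+16\zeta_3+16i\pi\big)
-C_1C_2\big(20L+\tfrac{140}3+\tfrac{10}3\pi^2+20i\pi\big)\nonumber\\
&+K_2\big(20L+\tfrac{47}3-\tfrac53\pi^2+4\zeta_3+9i\pi\big),\nonumber\\
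R_-={}&K_1\big(\tfrac{32}3L+\tfrac{232}9-\tfrac{16}3\zeta_3
+\tfrac{64}3i\pi\big)
-C_1C_2\big(8L+\tfrac{104}3-\tfrac49\pi^2+\tfrac83i\pi\big)\\
&-K_2\big[\tfrac{80}3L+\tfrac{502}9-\tfrac{10}9\pi^2+\tfrac{56}3\zeta_3
+i\pi\big(\tfrac{50}3-\tfrac{16}9\pi^2\big)\big].\nonumber
\end{align}
These are the corrections to $K_1Q_S+K_2\widetilde Q_S$. By
Eqs.~(\ref{channels}) and (\ref{R0}),
$G^{(1)}=\frac14(R_--R_+)+(2L-\frac13)K_2$ and $G_S^{(1)}=R_-+(8L+8)K_2$. We
arrive at our main result,
\begin{align}
G^{(1)}={}&C_1^2\Big[-L+\frac{67}3-16\zeta_3+4i\pi\Big]\nonumber\\
&+C_1C_2\Big[\frac73L+\frac{161}9+\frac{17\pi^2}{18}-\frac{32}3\zeta_3
+7i\pi\Big]\nonumber\\
&+C_2^2\Big[-\frac{29}3L-\frac{655}{36}+\frac{25\pi^2}{36}-\frac{17}3\zeta_3
+i\pi\Big(\frac{4\pi^2}9-\frac{77}{12}\Big)\Big],\label{G1}\\[6pt]
G_S^{(1)}={}&C_1^2\Big[32L+\frac{232}3-16\zeta_3+64i\pi\Big]\nonumber\\
&+C_1C_2\Big[\frac{40}3L+\frac{152}9+\frac{4\pi^2}9-\frac{32}3\zeta_3
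+40i\pi\Big]\nonumber\\
&+C_2^2\Big[-\frac{56}3L-\frac{430}9+\frac{10\pi^2}9-\frac{56}3\zeta_3
+i\pi\Big(\frac{16\pi^2}9-\frac{50}3\Big)\Big].\label{GS1}
\end{align}
In Eq.~(\ref{master}) the real parts give $x_{\rm NLO}$ and the imaginary parts
give $y_{\rm NLO}$.

The result passes two checks. The first is its imaginary part,
\begin{align}
y_{\rm NLO}=\frac{G_F^2m_c^2f_D^2M_D}{3\pi\Gamma_{\rm D}}\,\xi_s^2a_sz^2
\Big\{&B_{\rm D}\Big[8C_1^2+14C_1C_2
+\Big(\frac{8\pi^2}9-\frac{77}6\Big)C_2^2\Big]\nonumber\\
&-\frac52\overline B{}_{\rm D}^{(S)}\Big[32C_1^2+20C_1C_2
+\Big(\frac{8\pi^2}9-\frac{25}3\Big)C_2^2\Big]\Big\}.
\end{align}
All six coefficients agree with those that Ref.~\cite{GP} extracted from
Refs.~\cite{BBGLN,BBLN}. The second is scale independence. The derivatives of
$\ms^4$, $C_1$, $C_2$, $\langle Q\rangle$ and $\langle Q_S\rangle$ with respect
to $\ln\mu^2$ are $a_s$ times
\begin{equation}
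-16\ms^4,\qquad 3C_2-C_1,\qquad 3C_1-C_2,\qquad-2\langle Q\rangle,\qquad
\tfrac{16}3\langle Q_S\rangle+\tfrac13\langle Q\rangle .
\end{equation}
Acting on the LO term of Eq.~(\ref{master}), they cancel all six coefficients
of $L$. These checks test the color factors, the sign of NLO relative to LO,
and the kernels at $\tau=1$ and $\tau=\infty$. The real constants rest on the
integrations displayed above.

\subsubsection{Numerical values}

At $\mu=m_c$ the new coefficients are
\begin{align}
\re G^{(1)}&=3.10\,C_1^2+14.39\,C_1C_2-18.15\,C_2^2,\nonumber\\
\re G_S^{(1)}&=58.10\,C_1^2+8.45\,C_1C_2-59.25\,C_2^2 .
\end{align}
Table~\ref{tab:num} evaluates Eq.~(\ref{master}) for two sets of inputs.

Set A is that of Ref.~\cite{GP}: $\mu=m_c=1.3$~GeV, $C_1=-0.411$, $C_2=1.208$,
$\alpha_s=0.406$, $z=1/169$ (that is, $\ms=100$~MeV), and
$B_{\rm D}^{(S)}/B_{\rm D}=0.8\to1.2$. We normalize to the ${\cal O}(z^2)$
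value of $x_{\rm LO}$ quoted there.

Set B is defined at $\mu=3$~GeV, where the lattice values are
$\langle Q\rangle=4(0.0805)$~GeV$^4$ and
$\langle Q_S\rangle=4(-0.1561)$~GeV$^4$~\cite{FNAL}. The factor 4 converts from
chiral projectors. We take $C_1=-0.24$, $C_2=1.10$ and $m_c=1.48$~GeV from
Ref.~\cite{King}, together with $\alpha_s=0.25$, $\ms=84$~MeV, $\xi_s^2=0.048$,
$M_D=1.865$~GeV and $\Gamma_{\rm D}=1.6\cdot10^{-12}$~GeV.

\begin{table}[t]
\caption{\bf Short Distance Values at Order $z^2$}
\label{tab:num}
\begin{tabular}{c||c|c|c|c}
\colrule
&$10^6\,x_{\rm LO}$&$x_{\rm NLO}/x_{\rm LO}$&$10^6\,x_{\rm D}$
&$10^6\,y_{\rm D}$\\ \colrule
Set A&$-(1.3\to2.3)$&$1.27\to1.30$&$-(3.0\to5.3)$&$0.2\to0.6$\\
Set B&$-1.0$&$1.3$&$-2.3$&$0.2$\\ \colrule
\end{tabular}
\end{table}

\section{Concluding Comments}

Equations (\ref{master}), (\ref{G0}), (\ref{G1}) and (\ref{GS1}) give the
complete $\xi_s^2m_s^4$ term of the dimension-six mixing amplitude through NLO.
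They have three consequences.
\begin{enumerate}
\item There is no $z^2\ln z$ term. The matching integrals are infrared finite,
so the dependence on the strange mass is just $\ms^4(\mu)$. The analogous
removal of $z\ln z$ from widths by a running mass was shown in
Ref.~\cite{BBGLN2}. If a pole mass is used instead, the only logarithm
generated is $16a_s\,x_{\rm LO}\ln z$. The fitted formula of Ref.~\cite{GP}
contains $\ln z$ in the structures $C_1^2B_{\rm D}$ and $C_1C_2B_{\rm D}$.
These are absent from $x_{\rm LO}$, so no change of mass scheme can reconcile
that formula with ours.

\item The dispersion relation in $m_c^2$ does not hold at NLO. Suppose that it
did, with $\mu$ and $m_s$ fixed. An absorptive part falling as $1/m_c^2$ would
then produce the combination $L+i\pi$ at large $m_c$. The $C_1^2$ term of
Eq.~(\ref{G1}) contains $-L+4i\pi$ instead. The reason is that $m_c$ is both
the energy entering the graph and the mass in the charm propagators. The graphs
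obey a dispersion relation in $p^2$ at fixed propagator mass, whereas an
integral over $m_c^2$ varies the two together. At LO there is no charm
propagator, and the distinction does not arise.

\item The LO and NLO terms add. For the inputs of Ref.~\cite{GP},
\begin{equation}
x_{\rm NLO}\simeq+1.3\,x_{\rm LO},\qquad x_{\rm D}\simeq-4\cdot10^{-6},
\end{equation}
in place of $x_{\rm NLO}\simeq-1.3\,x_{\rm LO}$ and
$x_{\rm D}\simeq+6\cdot10^{-7}$. The equal magnitude of the two ratios is a
numerical accident, since the individual coefficients differ. The short
distance $x_{\rm D}$ changes sign and grows by a factor of about seven, and the
near equality of $x_{\rm D}$ and $y_{\rm D}$ is lost.
\end{enumerate}

The coefficients are exact at this order, but the numbers are not precise. The
correction exceeds the LO term, and our two sets of inputs differ by about a
factor of two. We have not computed the $\alpha_sz^3$ terms of $x_{\rm D}$. Nor
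have we included terms proportional to $V_{cb}^*V_{ub}$, which compete
numerically at dimension six~\cite{BLRR,LPV}.

The corrected value is still three orders of magnitude below the measured mass
difference. This supports the view that, within the operator product expansion,
charm mixing must come from operators of higher dimension with fewer powers of
$m_s$~\cite{Georgi,DMP}. Estimates of those terms should be compared with the
short distance value found here.

\end{document}
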